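\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Qu}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wtB}{\widetilde{B}}
\newcommand{\LL}{\Lambda}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\len}{\operatorname{length}}

\begin{document}

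\parskip6pt
\setcounter{tocdepth}{1}

\title[Specializations of quantum cluster algebras]
{Specializations of noetherian and of filtered quantum cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gei{\ss}, Leclerc and Schr\"oer proved that a quantum cluster algebra
specializes at $q=1$ to its classical cluster algebra, provided the latter
equals its upper cluster algebra and is graded with finite-dimensional
components. They conjectured that the grading is superfluous. We prove this
conjecture for all finitely generated noetherian quantum cluster algebras.
We also show that the grading may be replaced by a suitable Poisson
filtration of the classical algebra.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction and main result}


Fix a field $\K$ of characteristic $0$ and an indeterminate $v=q^{1/2}$. Put
\[
R:=\K[v^{\pm1}],\qquad p:=v-1,\qquad \K_1:=R/pR .
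\]
Let $(\LL,\wtB)$ be a compatible pair \cite{BZ} with $m$ variables, at least
one of which is mutable. Thus $\LL$ is a skew-symmetric form on $\Z^m$, and
$\wtB^t\LL$ consists of a diagonal block with positive entries $d_k$ followed
by a zero block. The initial quantum torus $\cT$ has an $R$-basis
$(X^a)_{a\in\Z^m}$ with
\[
X^aX^b=v^{\LL(a,b)}X^{a+b},
\]
and the initial quantum cluster is $X_1,\ldots,X_m$.

We choose an arbitrary set of frozen variables to be inverted. Let $\cX$
consist of all quantum cluster variables, including the frozen ones, and of
the inverses of the chosen frozen variables. The quantum cluster algebra
$\cA_q$ is the $R$-algebra generated by $\cX$. The upper quantum cluster
algebra $\cU_q$ consists of the elements which are Laurent polynomials in
every quantum cluster, without negative powers of the non-inverted frozen
variables. We write $\cA\subseteq\cU$ for the corresponding commutative
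$\K$-algebras. Setting $v=1$ gives a surjective homomorphism
\[
\eta\colon \K_1\otimes_R\cA_q\to\cA .
\]

Gei{\ss}, Leclerc and Schr\"oer \cite[Theorem~1.1]{GLS} proved that $\eta$ is
bijective if $\cA=\cU$ and if $\cA$ is a $\Z$-graded cluster algebra with
finite-dimensional components. They conjectured that $\cA=\cU$ alone is enough
\cite[Conjecture~5.4]{GLS}. The other positive results known to us go through
the quantum equality $\cA_q=\cU_q$, which also implies that $\eta$ is
bijective \cite[Corollary~3.7]{GLS}. This equality has been established for
several families by methods specific to each of them, see
\cite{BZ,M,GY2,OQY}. Our main result needs neither a grading nor the quantum
equality.

\begin{Thm}\label{thm:main}
Suppose that
\begin{itemize}
\item[(i)] $\cA=\cU$;
\item[(ii)] $\cA$ is finitely generated and $\cA_q$ is noetherian.
\end{itemize}
Then $\eta\colon\K_1\otimes_R\cA_q\to\cA$ is an isomorphism.
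\end{Thm}

In particular, the conjecture holds whenever $\cA_q$ is a finitely generated
noetherian algebra. Theorem~\ref{thm:criterion} replaces the noetherian
hypothesis by a weaker condition, which is also necessary.

The hypotheses of our second result concern only the classical algebra. The
commutator of $\cT$, divided by $q-1$, induces the Poisson bracket
$\{x^a,x^b\}=\LL(a,b)x^{a+b}$ on Laurent polynomials, and this bracket
preserves $\cU$. A \emph{Poisson filtration} of $\cA=\cU$ is an exhaustive
chain of finite-dimensional subspaces
$\K\subseteq F_0\subseteq F_1\subseteq\cdots$ such that
\[
F_dF_e+\{F_d,F_e\}\subseteq F_{d+e}.
\]
Let $\cS\subseteq\gr\cA$ be the subalgebra generated by the principal symbols
of the cluster variables and of the chosen inverses of frozen variables.

\begin{Thm}\label{thm:filtered}
Suppose that $\cA=\cU$, and that $\cA$ has a Poisson filtration with one of
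the following properties:
\begin{itemize}
\item[(a)] $\gr\cA$ is a finitely generated algebra and a finite
$\cS$-module;
\item[(b)] $\gr\cA=\cS$, and this algebra is a domain.
\end{itemize}
Then $\eta$ is an isomorphism.
\end{Thm}

Case (b) contains \cite[Theorem~1.1]{GLS}. Case (a) applies to the coordinate
ring of the simple group of type $E_8$, for which \cite{OQY} gives
$\cA_q=\cU_q$ only over the field $\Q(v)$.

We do not prove the conjecture in full, since we do not know whether (i)
implies (ii).

Theorem~\ref{thm:main} is not a formal consequence of the finiteness
assumptions, see Section~\ref{ex:formal}. The additional input is the quantum
Frobenius map \cite{FG,NTY,HLY}, which yields the analogous statement at
roots of unity of large prime order. The idea of comparing a quantum algebra
with its classical limit through the centre of a reduction is borrowed from
work on Weyl algebras such as \cite{BK}. The identities obtained at roots of
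unity need not lift to generic $q$. We show, using Okounkov bodies \cite{LM},
that an asymptotic count does lift. A variant of Joseph's proof of Bernstein's
inequality (see \cite[Chapter~8]{KL}) then turns this count into an exact
statement.

Section~\ref{sec2} contains degree bounds for $p$-adic approximation in
$\cU_q$. Roots of unity are treated in Section~\ref{sec3}, and the asymptotic
count in Section~\ref{sec4}. Theorems~\ref{thm:main} and~\ref{thm:filtered}
are proved in Sections~\ref{sec5} and~\ref{sec6}, respectively.
Section~\ref{sec7} gives examples.


\section{Divisibility and degree bounds}\label{sec2}


We denote by $f\mapsto\ov f$ the reduction map from $\cT$ to
$\K[x^{\pm1}]:=\K[x_1^{\pm1},\ldots,x_m^{\pm1}]$. It sends quantum cluster
variables to the corresponding cluster variables. We have
$\cA_q\subseteq\cU_q$ by the quantum Laurent phenomenon
(\cite[Corollary~5.2]{BZ}, \cite[Theorem~2.15]{GY1}). By
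\cite[Proposition~3.5 and Corollary~3.6]{GLS},
\begin{equation}\label{eq:sat}
\cU_q\cap p\cT=p\,\cU_q
\qquad\text{and}\qquad
\ov{\cU_q}\subseteq\cU .
\end{equation}
This holds for any choice of inverted frozen variables, because neither
division by $p$ nor reduction creates new exponents.

The kernel of $\eta$ is $(\cA_q\cap p\cT)/p\cA_q$. Hence $\eta$ is bijective
if and only if
\begin{equation}\label{eq:goal}
u\in\cU_q \text{ and } pu\in\cA_q \quad\Longrightarrow\quad u\in\cA_q .
\end{equation}

\emph{From here to the end of Section~\ref{sec4} we assume that $\K=\Q$ and
$\cA=\cU$. We also fix a finite set $Z\subseteq\cX$, containing
$X_1,\ldots,X_m$, such that $\ov Z$ generates $\cA$.}

\begin{Lem}\label{lem:N}
There is a positive integer $N$, divisible by $2$ and by all $d_k$, such that
for $\kk:=\Z[1/N]$ we have $\cU\cap\kk[x^{\pm1}]=\kk[\ov Z]$.
\end{Lem}

\begin{proof}
Put $y:=x_1\cdots x_m$. The ring $\Z[\ov Z]/(y)$ is noetherian, so its
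$\Z$-torsion is killed by some $N$, which we may take to be divisible by $2$
and the $d_k$. The quotient $\kk[x^{\pm1}]/\kk[\ov Z]$ has an exhaustive
filtration with layers
$y^{-j-1}\kk[\ov Z]/y^{-j}\kk[\ov Z]\cong\kk[\ov Z]/(y)$. It is therefore
torsion free. Since $\cU=\Q[\ov Z]$, the claim follows.
\end{proof}

Put $D:=\kk[v^{\pm1}]$. Let $\cT_D$ be the $D$-span of the $X^a$, and let
$\cU_D:=\cU_q\cap\cT_D$. Note that $\cX\subseteq\cU_D$. Let $W_d$ be the
$D$-span of the products of at most $d$ elements of $Z$, so that $W_0=D$ and
$W_d=0$ for $d<0$. We set
\[
\cB:=\kk[\ov Z],\qquad \widetilde\cB:=\bigoplus_{d\ge0}\ov{W_d}\,t^d ,
\]
where $t$ is a new variable. Both are finitely generated commutative rings.

For an integer $c_0\ge1$, consider words in the letters $z\in Z$, of weight
$1$, and $X_1^{-1},\ldots,X_m^{-1}$, of weight $c_0$. Let $G_d$ be the
$D$-span of the words of weight at most $d$. The $G_d$ form an exhaustive
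algebra filtration of $\cT_D$, and $W_d\subseteq G_d$.

\begin{Lem}\label{lem:G}
One can choose $c_0,c_1\ge1$ such that for all $d$:
\begin{itemize}
\item[(i)] $\ov{G_d}\cap\cU\subseteq\ov{W_{d+c_1}}$;
\item[(ii)] $G_d\cap p\cT_D\subseteq p\,G_{d+c_1}$.
\end{itemize}
\end{Lem}

\begin{proof}
The normalization $\widehat\cB$ of $\widetilde\cB$ is a finite
$\widetilde\cB$-module, and its field of fractions is $\Q(x_1,\ldots,x_m,t)$.
Only finitely many height one primes of $\widehat\cB$ contain $t$. Choose
$c_0$ such that all $x_i^{-1}t^{c_0}$ lie in the local rings at these primes.

Let $f\in\ov{G_d}\cap\cU$. Then $ft^d$ lies in the same local rings. By
Lemma~\ref{lem:N} it also lies in $\cB[t^{\pm1}]=\widetilde\cB[t^{-1}]$, hence
in the local rings at all other height one primes. Thus
$ft^d\in\widehat\cB\cap\widetilde\cB[t^{-1}]$. This intersection is a finitely
generated $\widetilde\cB$-module, so a fixed power $t^{c_1}$ multiplies it
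into $\widetilde\cB$. This proves (i), which remains true if $c_1$ is
increased.

For (ii), let $I$ be the kernel of the evaluation map from the free
$\kk$-algebra on our letters to $\kk[x^{\pm1}]$. The commutative graded
algebra $\bigoplus_d\ov{G_d}\,t^d$ is finitely presented, with generators $t$
and the homogenized letters. Take a finite set of homogeneous defining
relations, put $t=1$, lift them to the free algebra, and add the commutators
of the letters. We obtain finitely many $r_j\in I$ and integers $n_j\ge0$ with
the following property. Every element of $I$ of weight at most $d$ is a
$\kk$-linear combination of products $wr_jw'$, where $w,w'$ are words whose
weights add up to at most $d-n_j$.

The value of $r_j$ in $\cT_D$ is divisible by $p$. After increasing $c_1$, it
lies in $p\,G_{n_j+c_1}$ for all $j$. Since $D=\kk+pD$, every $f\in G_d$ is
congruent modulo $pG_d$ to the value of an element of the free $\kk$-algebra
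of weight at most $d$. If $f\in p\cT_D$, this element belongs to $I$, and (ii)
follows.
\end{proof}

We now define
\[
P_d:=W_d+(G_{d-c_1}\cap\cU_D),\qquad c:=2c_1 .
\]
The $P_d$ are finitely generated $D$-modules and form an exhaustive algebra
filtration of $\cU_D$ with $P_0=D$. There is an integer $\rho\ge1$ such that
all exponents of elements of $P_d$ lie in $[-\rho d,\rho d]^m$. The point of
the next statement is that each power of $p$ costs only an additive constant
in the degree.

\begin{Prop}\label{prop:linear}
For all $d,k\ge0$ we have
\[
P_d\subseteq\sum_{i=0}^{k-1}p^iW_{d+ci}+p^kP_{d+ck}.
\]
\end{Prop}

\begin{proof}
By induction it is enough to treat $k=1$. Let $f\in G_{d-c_1}\cap\cU_D$. By
\eqref{eq:sat} and Lemma~\ref{lem:G}(i) there is some $w\in W_d$ with
$\ov w=\ov f$. By Lemma~\ref{lem:G}(ii) we have $f-w=pf'$ with
$f'\in G_{d+c_1}$. Moreover $f'\in\cU_q$ by \eqref{eq:sat}. Hence
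$f'\in P_{d+c}$.
\end{proof}


\section{Roots of unity}\label{sec3}


Let $\ell$ be a prime not dividing $N$, and let $\zeta$ be a primitive
$\ell$-th root of unity. Then $\cO:=\Z_{(\ell)}[\zeta]$ is a discrete
valuation ring with uniformizer $\pi:=\zeta-1$ and residue field
$\mathbb F_\ell$. We write $f_\zeta$ for the specialization of $f\in\cT$ at
$v=\zeta$. For a $D$-submodule $L\subseteq\cT_D$, let $L^\zeta$ be the
$\cO$-span of the $f_\zeta$ with $f\in L$.

Define $\Q(\zeta)$-linear maps between $\Q(\zeta)[x^{\pm1}]$ and the
specialized quantum torus by
\[
\Fr(x^a):=X^{\ell a},\qquad
\tau(X^b):=\begin{cases}x^{b/\ell}&\text{if } b\in\ell\Z^m,\\
0&\text{otherwise.}\end{cases}
\]
Then $\Fr$ is an algebra embedding with central image, and
$\tau(\Fr(g)f)=g\,\tau(f)$. The following lemma is essentially contained in
\cite{NTY} and \cite[Theorem~B]{HLY}. We recall the argument.

\begin{Lem}\label{lem:Fr}
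For $z\in\cX$ we have $z_\zeta^\ell=\Fr(\ov z)$. For $f\in\cU_q$ we have
$\tau(f_\zeta)\in\Q(\zeta)\otimes_\Q\cU$.
\end{Lem}

\begin{proof}
Specialize the quantum tori of all seeds at $v=\zeta$. For two adjacent seeds,
the exchange relation $X_k'=X^{a_+}+X^{a_-}$ identifies the skew fields of
fractions of the specialized tori. Let $f\in\cU_q$. For large $j$, the element
$(X_k')^jf$ is a polynomial in $X_k'$ whose coefficients are Laurent
polynomials in the common variables. This expression is valid in both tori
over $R$, so it can be specialized in both. Hence the specializations of $f$
in all seeds coincide.

The terms $X^{a_+}$ and $X^{a_-}$ commute up to $\zeta^{\pm2d_k}$, which is a
primitive $\ell$-th root of unity. Therefore
$(X_k')^\ell=X^{\ell a_+}+X^{\ell a_-}$. Thus the $\ell$-th powers satisfy the
classical exchange relations, which proves the first claim.

It follows that the central subfield generated by the $\ell$-th powers of a
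cluster does not depend on the cluster. The monomials $X^a$ with
$0\le a_i<\ell$ form a basis of the skew field over this subfield, and the
trace of left multiplication by $f_\zeta$ equals $\ell^m\Fr(\tau(f_\zeta))$.
So $\tau(f_\zeta)$ can be computed in any seed. This proves the second claim.
\end{proof}

Let $A^\zeta:=\bigcup_dW_d^\zeta$ be the $\cO$-algebra generated by the
specialization of $Z$, and put $c_2:=mc_0\rho$. It is essential that $c_2$
does not depend on $\ell$.

\begin{Prop}\label{prop:root}
There is an integer $e_\ell\ge0$ such that for all $d\ge0$
\[
P_d^\zeta\cap A^\zeta[\pi^{-1}]\subseteq W^\zeta_{c_2d+e_\ell}.
\]
\end{Prop}

\begin{proof}
Put $E:=\cU_D^\zeta$. By Lemma~\ref{lem:Fr} we have
$\Fr(\ov{W_j})\subseteq W_{\ell j}^\zeta$. Thus $A^\zeta\subseteq E$ are
modules over $\cO\otimes_\kk\cB$, acting through $\Fr$.

For $f\in\cU_D$, expand $\tau(f_\zeta)$ in the basis
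$1,\zeta,\ldots,\zeta^{\ell-2}$. By Lemmas~\ref{lem:Fr} and~\ref{lem:N} all
coefficients lie in $\cB$. We therefore get a module homomorphism
\[
\Phi\colon E\to(\cO\otimes\cB)^{\ell^m},\qquad
f\mapsto\bigl(\tau(fX^a)\bigr)_{0\le a_i<\ell}.
\]
It is injective, since every exponent can be moved into $\ell\Z^m$ by adding
one of the vectors $a$. Hence $E/A^\zeta$ is a noetherian module.
Multiplication by $\pi$ is surjective on it by
Proposition~\ref{prop:linear}, and thus injective. In other words,
\begin{equation}\label{eq:rootsat}
E\cap A^\zeta[\pi^{-1}]=A^\zeta .
\end{equation}

For $j\ge0$ let $E_j$ be the preimage of $(\cO\otimes\ov{W_j})^{\ell^m}$ under
$\Phi$. Then $\bigoplus_j(E_j\cap A^\zeta)t^j$ embeds into
$(\cO\otimes\widetilde\cB)^{\ell^m}$. So it is generated over
$\cO\otimes\widetilde\cB$ by finitely many homogeneous elements $f_it^{j_i}$.
Choose $e'\ge0$ with $f_i\in W_{e'}^\zeta$ for all $i$. Then
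\begin{equation}\label{eq:rootdeg}
E_j\cap A^\zeta\subseteq W^\zeta_{\ell j+e'}.
\end{equation}

Finally, let $f\in P_d$. The components of $\Phi(f_\zeta)$ have their
exponents in $[-s,s]^m$, where $s=\lceil\rho d/\ell\rceil$. By
Lemma~\ref{lem:G}(i) we get $P_d^\zeta\subseteq E_j$ for $j=mc_0s+c_1$. Since
$\ell j\le c_2d+\ell(mc_0+c_1)$, the claim follows from \eqref{eq:rootsat} and
\eqref{eq:rootdeg}.
\end{proof}

Put $C:=c_2c+1$ and
\[
H_d:=P_d\cap\sum_{j\ge0}p^{-j}W_{d-Cj}.
\]
These $D$-modules do not depend on $\ell$. They form an increasing chain with
$H_0=D$, and they satisfy
\begin{equation}\label{eq:H}
W_d\subseteq H_d\subseteq p^{-d}W_d,\qquad H_dH_e\subseteq H_{d+e}.
\end{equation}
At a root of unity, arbitrarily long products of elements of $H_d$ have a
common denominator.

\begin{Prop}\label{prop:key}
For every $d\ge0$ there is an integer $n\ge0$, depending on $d$ and $\ell$,
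such that for all $k\ge0$
\[
\pi^n\,(H_d^\zeta)^k\subseteq W^\zeta_{kd+Cn}.
\]
\end{Prop}

\begin{proof}
Put $n:=c_2d+e_\ell$ and let $h\in H_d^\zeta$. Since $n\ge d$, the definition
of $H_d$ gives
\begin{equation}\label{eq:minus}
h\in\sum_{-n\le i\le0}\pi^iW^\zeta_{d+Ci}.
\end{equation}
By Proposition~\ref{prop:linear} we can also write
$h=\sum_{i=0}^{n-1}\pi^iw_i+\pi^nh'$ with $w_i\in W^\zeta_{d+ci}$ and
$h'\in P^\zeta_{d+cn}$. By \eqref{eq:minus} we have
$h'\in A^\zeta[\pi^{-1}]$. As $c_2(d+cn)+e_\ell=Cn$,
Proposition~\ref{prop:root} shows that $h'\in W^\zeta_{Cn}$. Therefore
\begin{equation}\label{eq:plus}
h\in\sum_{0\le i\le n}\pi^iW^\zeta_{d+Ci}.
\end{equation}

We now imitate the classical proof that $S[y]\cap S[y^{-1}]$ is integral over
a commutative ring $S$. Let
\[
V_e:=\sum_{-n\le i\le n}\pi^iW^\zeta_{e+Ci}.
\]
Then $hV_e\subseteq V_{d+e}$. Indeed, use \eqref{eq:minus} for the summands
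with $i\ge0$, and \eqref{eq:plus} for the others. Since $1\in V_0$, we obtain
$(H_d^\zeta)^k\subseteq V_{kd}\subseteq\pi^{-n}W^\zeta_{kd+Cn}$.
\end{proof}


\section{Asymptotic lengths}\label{sec4}


We use the following result of Lazarsfeld and Musta\c{t}\u{a}
\cite[Propositions~2.1 and~3.1]{LM}, which builds on work of Okounkov and
Khovanskii. To match their conventions, translate $\Gamma_d$ by
$(bd,\ldots,bd)$.

\begin{Thm}\label{thm:LM}
Let $b\ge1$ be an integer, and let $\Gamma_d\subseteq\Z^r\cap[-bd,bd]^r$ for
$d\ge0$ be nonempty sets with $\Gamma_d+\Gamma_e\subseteq\Gamma_{d+e}$. Assume
that $\Gamma_1$ contains $0$ and a basis of $\Z^r$. Then
$\gamma:=\lim_d|\Gamma_d|/d^r$ exists. For every $\eps>0$ there is some
$d_0\ge1$ such that the $k$-fold sum $\Gamma_{d_0}+\cdots+\Gamma_{d_0}$ has at
least $(\gamma-\eps)(kd_0)^r$ elements for all large $k$.
\end{Thm}

Let $\cR$ be the localization of $R$ at $(p)$. It is a discrete valuation ring
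and a localization of $D$. Fix a total order on $\Z^m$ compatible with
addition. A nonzero element of $\cR\cT$ can be written as $f=p^jf'$ with
$\ov{f'}\ne0$. We put $\nu(f):=(j,a)\in\Z^{1+m}$, where $a$ is the largest
exponent of $\ov{f'}$. Then $\nu(fg)=\nu(f)+\nu(g)$. Valuations of this kind
were used for arithmetic volumes in \cite{Y}.

Let $L\subseteq\cR\cT$ be a finitely generated $\cR$-submodule, with
elementary divisors $p^{e_1},\ldots,p^{e_r}$, where $e_1\le\cdots\le e_r$. Let
$\lambda_k(L)$ be the length of the image of $L$ in $\cR\cT/p^{k+1}\cR\cT$.
This is the number of values $(j,a)$ of $\nu$ on $L\setminus\{0\}$ with
$j\le k$. We also have
\begin{equation}\label{eq:lambda}
\begin{split}
\lambda_k(L)&=\sum_{i=1}^r\max(k+1-e_i,0)\\
&=\max_{0\le s\le r}\bigl(s(k+1)-e_1-\cdots-e_s\bigr).
\end{split}
\end{equation}
Recall that $e_1+\cdots+e_s$ is the least $p$-adic order of an $s\times s$
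minor of the coefficient matrix of any generating set of $L$.

The same definitions and formulas apply over $\cO$, with $\pi$ in place of
$p$. The order of an element of $D$ cannot decrease when $v$ is specialized to
$\zeta$. Applying this to minors, we get from \eqref{eq:lambda} that
\begin{equation}\label{eq:semi}
\lambda_k(W_d^\zeta)\le\lambda_k(\cR W_d)\qquad\text{for all } k,d
\text{ and } \ell .
\end{equation}
On the other hand, for a fixed nonzero $f\in\cT_D$ we have
$\nu(f_\zeta)=\nu(f)$ for all but finitely many $\ell$.

\begin{Prop}\label{prop:length}
The $\cR$-module $Q_d:=\cR H_d/\cR W_d$ has length $o(d^{m+1})$ as
$d\to\infty$.
\end{Prop}

\begin{proof}
\emph{Step 1.} We claim that for every integer $\kappa\ge1$
\begin{equation}\label{eq:step1}
\lambda_{\kappa d}(\cR H_d)-\lambda_{\kappa d}(\cR W_d)=o(d^{m+1}).
\end{equation}
Let $\Gamma_d$ be the set of values $(j,a)$ of $\nu$ on $H_d\setminus\{0\}$
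with $j\le\kappa d$. Then $|\Gamma_d|=\lambda_{\kappa d}(\cR H_d)$. Since
$H_d\subseteq P_d$ and $1,p,X_1,\ldots,X_m\in H_1$, Theorem~\ref{thm:LM}
applies with $r=m+1$. Let $\gamma$ be the resulting limit. In the same way
$\lambda_{\kappa d}(\cR W_d)/d^{m+1}$ has a limit $\gamma'\le\gamma$.

Given $\eps>0$, choose $d_0$ as in Theorem~\ref{thm:LM}. Choose finitely many
elements of $H_{d_0}$ realizing all values in $\Gamma_{d_0}$. Then choose
$\ell$ such that specialization does not change their values. Let $n$ be given
by Proposition~\ref{prop:key} for $d_0$ and $\ell$, and put $d:=kd_0+Cn$.
Multiplying $k$ of the specialized elements and $\pi^n$, we see that $\nu$
takes on $W_d^\zeta$ all values in
\[
(n,0)+\Gamma_{d_0}+\cdots+\Gamma_{d_0}\qquad(k\text{ summands }\Gamma_{d_0}).
\]
Their first coordinates are at most $\kappa d$. By \eqref{eq:semi} we obtain
\[
\lambda_{\kappa d}(\cR W_d)\ge(\gamma-\eps)(kd_0)^{m+1}
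\]
for large $k$. Letting $k\to\infty$, with $\ell$ and $n$ fixed, gives
$\gamma'\ge\gamma-\eps$. This proves \eqref{eq:step1}.

\emph{Step 2.} Let $r_d$ be the rank of $\cR W_d$, and let
$e_1\le\cdots\le e_{r_d}$ be the exponents of its elementary divisors. We
claim that for every $\eps>0$ there is some $\kappa$ such that for all large
$d$
\begin{equation}\label{eq:step2}
|\{i\mid e_i>\kappa d\}|\le3\eps d^m .
\end{equation}
Apply Theorem~\ref{thm:LM}, with $r=m$, to the sets $\Gamma_d'$ of largest
exponents of the nonzero elements of $W_d$, taken without reduction modulo
$p$. We have $|\Gamma'_d|=r_d$. Choose $d_0$ for $\eps$, and choose finitely
many elements of $W_{d_0}$ realizing $\Gamma'_{d_0}$. Let $\kappa_0$ bound the
$p$-adic orders of their leading coefficients.

For large $d$, the products of $\lfloor d/d_0\rfloor$ of these elements
provide $s\ge r_d-2\eps d^m$ elements of $W_d$ with distinct largest exponents
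and with leading coefficients of order at most $\kappa_0d$. They give a
triangular $s\times s$ minor, so $e_1+\cdots+e_s\le s\kappa_0d$. Hence at most
$s\kappa_0/\kappa$ of the numbers $e_1,\ldots,e_s$ exceed $\kappa d$. Since
$s\le r_d=O(d^m)$, we get \eqref{eq:step2} for large $\kappa$.

\emph{Step 3.} By \eqref{eq:H}, the module $\cR H_d$ also has rank $r_d$, and
the exponents $e_1'\le\cdots\le e'_{r_d}$ of its elementary divisors satisfy
$0\le e_i-e_i'\le d$. We split the sum $\len Q_d=\sum_i(e_i-e_i')$ according
to whether $e_i\le\kappa d$ or not. By \eqref{eq:lambda} and \eqref{eq:step2}
we get, for large $d$,
\[
\len Q_d\le\lambda_{\kappa d}(\cR H_d)-\lambda_{\kappa d}(\cR W_d)
+3\eps d^{m+1}.
\]
As $\eps$ is arbitrary, \eqref{eq:step1} finishes the proof.
\end{proof}

For $a\in\N^m$ let $|a|:=a_1+\cdots+a_m$. In the next statement it matters
that $c_3$ is independent of $L$.

\begin{Prop}\label{prop:bernstein}
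Assume that $\LL$ is nondegenerate. There is an integer $c_3\ge1$ with the
following property. For every integer $L\ge1$ and all sufficiently large $e$
there are $a,b\in\N^m$ with $|a|,|b|\le c_3e$ and
\[
p^{c_3e}X^aH_{Le}X^b\subseteq\cR\cA_q .
\]
\end{Prop}

\begin{proof}
Let $\lambda$ be the largest absolute value of an entry of $\LL$. Put
$c_3:=4\lambda m^2+m$ and $d:=(L+c_3)e$.

Let $\Theta$ be the subalgebra of $\cR\cT\otimes_\cR(\cR\cT)^{\rm op}$ with
$\cR$-basis $X^a\otimes X^b$, where $a,b\in\N^m$. It acts on $\cR\cT$ by
$f\mapsto X^afX^b$. Let $\Theta_e$ be spanned by the basis elements with all
$a_i,b_i<e$. It has rank $e^{2m}$, and the action induces a linear map
\[
\Theta_e\to\operatorname{Hom}_\cR(Q_d,Q_{d+2me}).
\]
The module $Q_d$ has $O(d^m)$ generators. By Proposition~\ref{prop:length},
the target therefore has length $o(e^{2m+1})$ for fixed $L$. But
$\Theta_e/p^e\Theta_e$ has length $e^{2m+1}$. So for large $e$ the kernel is
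not contained in $p^e\Theta_e$. We obtain a linear combination
$\theta=\sum_\mu\alpha_\mu\mu$ of basis elements of $\Theta_e$ with
$\theta(H_d)\subseteq\cR\cA_q$, in which some coefficient has order less than
$e$. We call the corresponding term distinguished.

Let $g$ be one of the $2m$ generators $X_i\otimes1$, $1\otimes X_i$ of
$\Theta$. For a basis element $\mu$ we have $g\mu=q^{w_g(\mu)}\mu g$ with
$w_g(\mu)\in\Z$. Since $\LL$ is nondegenerate, the $2m$ integers $w_g(\mu)$
determine $\mu$. On the terms of $\theta$, each $w_g$ takes at most
$2\lambda me+1$ values.

Suppose that $w_g$ takes the value $j$ on some term, but not on the
distinguished one. We then replace $\theta$ by
\[
g\theta-q^j\theta g=\sum_\mu\alpha_\mu\,(q^{w_g(\mu)}-q^j)\,\mu g .
\]
This operator maps $H_{d-1}$ into $\cR\cA_q$, because
$g(H_{d-1})\subseteq H_d$ and $g$ preserves $\cR\cA_q$. The terms with
$w_g=j$ disappear. The order of every other coefficient increases by exactly
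one, and the weights of all remaining terms are shifted by the same amount.

After at most $4\lambda m^2e$ such steps, only the distinguished term is left.
It has the form $\alpha X^a\otimes X^b$, where $|a|$, $|b|$ and the order of
$\alpha$ are at most $c_3e$. It maps $H_{d-c_3e}=H_{Le}$ into $\cR\cA_q$.
\end{proof}


\section{Proof of the main result}\label{sec5}


The field $\K$ is again arbitrary of characteristic $0$. We say that an
$R$-module has \emph{bounded $p$-torsion} if a single power of $p$ kills all
elements which are killed by some power of $p$.

\begin{Thm}\label{thm:criterion}
Assume that $\cA=\cU$ and that this algebra is finitely generated. Then the
following conditions are equivalent:
\begin{itemize}
\item[(a)] $\eta\colon\K_1\otimes_R\cA_q\to\cA$ is an isomorphism;
\item[(b)] the modules $\cA_q/\cA_qX_i$ and $\cA_q/X_i\cA_q$ have bounded
$p$-torsion for $1\le i\le m$.
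\end{itemize}
\end{Thm}

\begin{proof}
Assume (a). If $pf=gX_i$ with $f,g\in\cA_q$, then
$g\in\cA_q\cap p\cT=p\cA_q$, and so $f\in\cA_qX_i$. Thus $\cA_q/\cA_qX_i$ has
no $p$-torsion, and the same holds for $\cA_q/X_i\cA_q$.

Now assume (b). All algebras involved arise from their versions over $\Q$ by
extension of scalars, so we may take $\K=\Q$.

We may also assume that $\LL$ is nondegenerate. Indeed, $\LL\wtB$ is
injective, so $\ker\LL$ meets the image of $\wtB$ trivially. Let $s$ be the
dimension of $\ker\LL\subseteq\Q^m$. There is an integer $(s\times m)$-matrix
$J$ with $J\wtB=0$ which maps $\ker\LL$ isomorphically onto $\Q^s$. Then
\[
\LL':=\begin{pmatrix}\LL&-J^t\\ J&0\end{pmatrix},\qquad
\wtB':=\begin{pmatrix}\wtB\\0\end{pmatrix}
\]
is a compatible pair, and $\LL'$ is nondegenerate. We invert the $s$ new
frozen variables. They do not occur in any exchange relation, and they commute
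with all elements of $\cX$ up to powers of $q$. Hence $\cA_q$ and $\cT$ are
replaced by skew Laurent polynomial rings over them, and $\cA=\cU$ by a
Laurent polynomial ring over it. This affects neither the hypotheses nor
conditions (a) and (b).

We verify \eqref{eq:goal}. Let $u\in\cU_q$ with $pu\in\cA_q$. Choose the set
$Z$ of Section~\ref{sec2} so large that $pu$ lies in the $R$-algebra generated
by $Z$. After multiplying $u$ by a nonzero integer, we have $u\in P_{d_1}$ and
$pu\in W_{d_1}$ for some $d_1$. For each $k$, Proposition~\ref{prop:linear}
gives
\[
u=w_k+p^ku_k\qquad\text{with } w_k\in W_{d_1+ck},\quad u_k\in P_{d_1+ck}.
\]
Then $p^{k+1}u_k=pu-pw_k\in W_{d_1+ck}$. Hence $u_k\in H_{d_1+ck+C(k+1)}$, and
so
\begin{equation}\label{eq:uk}
u_k\in H_{3Ck}\qquad\text{for all large } k.
\end{equation}

Let $p^\beta$ kill the $p$-power torsion of all modules in (b). Suppose that
$f\in\cR\cA_q[p^{-1}]$ and $fX_i\in\cR\cA_q$. Then the class of $fX_i$ in
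$\cR\cA_q/\cR\cA_qX_i$ is killed by a power of $p$, hence by $p^\beta$. This
means that $p^\beta f\in\cR\cA_q$. The same holds with $X_if$ in place of
$fX_i$.

Since $H_{Le}\subseteq\cA_q[p^{-1}]$, we can use this to remove the factors of
$X^a$ and $X^b$ in Proposition~\ref{prop:bernstein} one at a time. With
$c_4:=c_3(1+2\beta)$ we find that
\[
p^{c_4e}H_{Le}\subseteq\cR\cA_q
\]
for every $L$ and all sufficiently large $e$. Take $L:=3Cc_4$ and $k:=c_4e$.
By \eqref{eq:uk} we get $p^ku_k\in\cR\cA_q$, and thus $u\in\cR\cA_q$. So the
class of $u$ in $\cU_q/\cA_q$ is killed by an element of $R$ prime to $p$. It
is also killed by $p$. Therefore $u\in\cA_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The modules in Theorem~\ref{thm:criterion}(b) are noetherian
$\cA_q$-modules. As $p$ is central, the kernels of its powers form an
ascending chain of submodules, which must stabilize. So (b) holds.
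\end{proof}

For finitely generated cluster algebras, \cite[Conjecture~5.4]{GLS} is thus
equivalent to a positive answer to the following question.

\begin{Qu}
Does condition {\rm(b)} of Theorem~\ref{thm:criterion} always hold when
$\cA=\cU$ is finitely generated?
\end{Qu}


\section{Filtered cluster algebras}\label{sec6}


This section uses only \eqref{eq:sat} and \eqref{eq:goal}. We first record a
fact about Newton polytopes; compare \cite{T}.

\begin{Lem}\label{lem:newton}
For $z\in\cX$, the Laurent polynomials $z$ and $\ov z$ have the same Newton
polytope.
\end{Lem}

\begin{proof}
It is enough to show that they have the same largest exponent for every total
order on $\Z^m$ compatible with addition. The largest exponent is additive on
products and extends to fractions. Suppose that the variables of a quantum
cluster have the same largest exponents as their reductions, and that these
exponents form a basis of $\Z^m$. No column of an exchange matrix is zero, so
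the two monomials in an exchange relation have different largest exponents.
Hence the largest exponent of the new variable is given by the same formula in
the quantum and in the classical case, and we again obtain a basis. The claim
follows by induction.
\end{proof}

For a linear form $\gamma$ on $\Q^m$, let $\partial_\gamma$ be the derivation
$x^a\mapsto\gamma(a)x^a$. We call an integral form $\gamma$ a \emph{grading}
if it vanishes on the columns of $\wtB$. In this case all cluster variables
are eigenvectors of $\partial_\gamma$. Valuations satisfying the first
inequality below are the Poisson $0$-valuations considered in \cite{GZ} and in
the references given there.

\begin{Lem}\label{lem:monomial}
Let $\omega$ be a $\Q$-valued valuation of $\K(x_1,\ldots,x_m)$ which is
trivial on $\K$. Assume that
\[
\omega(\{f,g\})\ge\omega(f)+\omega(g)
\qquad\text{and}\qquad
\omega(\partial_\gamma f)\ge\omega(f)
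\]
for all $f,g$ and all gradings $\gamma$. Then the value of $\omega$ on a
Laurent polynomial is the minimum of its values on the monomials which occur
in it.
\end{Lem}

\begin{proof}
The derivation $x^{-a}\{x^a,-\}$ equals $\partial_{\LL(a,-)}$. Since $\LL\wtB$
is injective, the forms $\LL(a,-)$ and the gradings span the dual of $\Q^m$.
Hence $\omega(\partial_\gamma f)\ge\omega(f)$ for every linear form $\gamma$.
Given a Laurent polynomial $f$, choose $\gamma$ injective on its exponents.
Each term of $f$ is obtained by applying a polynomial in $\partial_\gamma$ to
$f$, and so has value at least $\omega(f)$. The opposite inequality for the
minimum holds for any valuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filtered}]
For $0\ne f\in\cA$ let $\deg f$ be the least $d$ with $f\in F_d$. In case (a),
choose a finite set $Z\subseteq\cX$ such that $\gr\cA$ is finite over the
algebra generated by the symbols of the elements of $\ov Z$. In case (b), put
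$Z:=\cX$. Let
\[
\widetilde\cS:=\K[\,t,\ \ov z\,t^{\deg\ov z}\mid z\in Z\,]
\ \subseteq\ \widetilde\cA:=\bigoplus_{d\ge0}F_dt^d .
\]

In case (b) we have $\widetilde\cS=\widetilde\cA$, and we put
$\widehat\cA:=\widetilde\cA$. Each $F_d$ is spanned by products of elements of
$\ov{\cX}$, so it is stable under $\partial_\gamma$ for all gradings $\gamma$.
Since $\gr\cA$ is a domain, $-\deg$ extends to a valuation which satisfies the
hypotheses of Lemma~\ref{lem:monomial}.

In case (a), the algebra $\widetilde\cA$ is finite over the noetherian ring
$\widetilde\cS$. Let $\widehat\cA$ be its normalization, which is again finite
over $\widetilde\cS$. As $\cA=\cU$ is normal, $\widehat\cA$ is the integral
closure of $\widetilde\cS$ in $\cA[t]$. It is therefore homogeneous for the
degree in $t$ and for all gradings $\gamma$, where we put
$\partial_\gamma t=0$. The algebra $\widetilde\cA$ is a Poisson algebra in
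which $t$ is Poisson central. By Kaledin's theorem \cite{K}, the normalization
of a finitely generated Poisson domain in characteristic $0$ is closed under
the bracket. So $\widehat\cA$ is a Poisson algebra.

Let $\omega$ be the valuation attached to a height one prime of $\widehat\cA$
containing $t$, normalized by $\omega(t)=1$. Every nonzero rational function
has a positive power which is the product of a power of $t$ and a unit of the
valuation ring. It follows that $\{f,g\}/(fg)$ and $\partial_\gamma(f)/f$
always lie in the valuation ring. Thus Lemma~\ref{lem:monomial} applies to
$\omega$. Moreover, $\widehat\cA$ is the intersection of $\cA[t^{\pm1}]$ with
these finitely many valuation rings.

In both cases we conclude that there are linear forms $\xi_1,\ldots,\xi_s$
such that $\widehat\cA=\bigoplus_{d\ge0}\widehat F_dt^d$, where
\[
\widehat F_d=\{f\in\cA\mid \xi_j(a)\le d
\text{ for all $j$ and all exponents $a$ of } f\}.
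\]
These spaces are finite-dimensional. Define $U_d\subseteq\cU_q$ by the same
inequalities. This is an exhaustive algebra filtration, and
$z\in U_{\deg\ov z}$ for $z\in\cX$ by Lemma~\ref{lem:newton}. The $R$-module
$U_d$ is free, being a submodule of $\cT$. By \eqref{eq:sat}, the quotient
$U_d/pU_d$ embeds into $\widehat F_d$. Hence $U_d$ has finite rank.

Put
\[
U_{d,k}:=\{f\in U_d\mid p^kf\in\cA_q\},\qquad
I_k:=\bigoplus_{d\ge0}\ov{U_{d,k}}\,t^d .
\]
The $I_k$ form an ascending chain of $\widetilde\cS$-submodules of
$\widehat\cA$, all containing $1$. The chain is constant from some index $k_0$
on. In case (a) this holds because $\widehat\cA$ is a noetherian module, and
in case (b) because $I_0=\widehat\cA$.

Let $U_{d,\infty}:=\bigcup_kU_{d,k}$. Using \eqref{eq:sat} we get
$U_{d,\infty}=U_{d,k_0}+pU_{d,\infty}$. The $R$-module
$U_{d,\infty}/U_{d,k_0}$ is finitely generated and $p$-power torsion, and
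multiplication by $p$ is surjective on it. So it is zero. Thus $p^{k_0}$ kills
the $p$-power torsion of $M:=\cU_q/\cA_q$.

Finally, $\cA=\cU$ and \eqref{eq:sat} imply $M=pM$, as in \cite{GLS}. If
$y\in M$ and $py=0$, write $y=p^{k_0}y'$. Then $y'$ is $p$-power torsion, so
$y=0$. This proves \eqref{eq:goal}.
\end{proof}


\section{Examples}\label{sec7}


\subsection{Gradings and quadratic brackets}
Suppose that $\cA=\cU$ is a $\Z$-graded cluster algebra with
finite-dimensional components. Then $\cA_0=\K$. If both positive and negative
degrees occurred, then $\cA$ would have a unit of nonzero degree, and hence
transcendence degree $1$. This is impossible, since $m\ge2$. So we may assume
that the grading is nonnegative. Then $F_d:=\bigoplus_{g\le d}\cA_g$ is a
Poisson filtration with $\gr\cA=\cS\cong\cA$. Thus
Theorem~\ref{thm:filtered}(b) recovers \cite[Theorem~1.1]{GLS}.

Next, suppose that $\cA=\cU$ is generated by $z_1,\ldots,z_r\in\ov{\cX}$.
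Assume that there are positive integer weights $w_i$ such that each
$\{z_i,z_j\}$ is a polynomial in the generators of weighted degree at most
$w_i+w_j$. This is the case, for instance, if the brackets are at most
quadratic. Then the filtration by weighted degree satisfies
Theorem~\ref{thm:filtered}(a). No homogeneity of the relations is required.

\subsection{Simple algebraic groups}
Let $G$ be a simply connected complex simple group which is not of type
$F_4$. Consider the Berenstein--Zelevinsky quantum seed attached to a reduced
word of $(w_0,w_0)$, with no frozen variable inverted. By
\cite[Theorems~A and~C]{OQY} we have $\cA=\cU=\C[G]$, the algebra $\cU_q$ is
the quantized coordinate ring of $G$ over $R$, and $\cU_q/\cA_q$ is a torsion
$R$-module. The seeds of all reduced words are mutation equivalent \cite{QY},
so all generalized minors $\Delta_{u\varpi_i,w\varpi_i}$ are cluster
variables. The Poisson bracket is a multiple of the standard Poisson--Lie
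bracket.

Let $F_d$ be the sum of the Peter--Weyl components
$V(\lambda)^*\otimes V(\lambda)$ with $\langle\lambda,2\rho^\vee\rangle\le d$,
where $2\rho^\vee$ is the sum of the positive coroots. The bracket is built
from left and right invariant vector fields, so this is a Poisson filtration.
The algebra $\gr\cA$ is $\bigoplus_\lambda V(\lambda)^*\otimes V(\lambda)$
with the Cartan product, and it is generated by the fundamental components.

For each $i$, the subalgebra
$\bigoplus_kV(k\varpi_i)^*\otimes V(k\varpi_i)$ is the homogeneous coordinate
ring of a product of two partial flag varieties. The symbols of the minors
$\Delta_{u\varpi_i,w\varpi_i}$ have no common zero on this product, because
the Weyl group translates of the open cell cover a partial flag variety. Hence
$\gr\cA$ is finite over $\cS$, and Theorem~\ref{thm:filtered}(a) gives
\[
\C_1\otimes_R\cA_q\cong\C[G].
\]
Since $\cU_q/\cA_q$ is a torsion module without $p$-torsion, it also follows
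that $\cA_q$ and $\cU_q$ coincide after localization at $(p)$. Outside type
$E_8$ these statements already follow from \cite[Theorem~A]{OQY}. In type
$E_8$, that theorem gives the equality only over the field of fractions of
$R$.

\subsection{Finiteness alone is not enough}\label{ex:formal}
Let $U:=R[u]$ be a polynomial ring, and let $A$ be the subalgebra generated by
$a:=u-pu^2$ and $w:=pu$. Both algebras are finitely generated and noetherian.
They agree after inverting $p$, and $A$ maps onto $U/pU$. Nevertheless
\[
A\cong R[a,w]/(w^2-w+pa),\qquad\text{so}\qquad A/pA\cong\K[a]\times\K[a].
\]
Thus the specialization of $A$ has an extra component. For noetherian quantum
cluster algebras, such components are excluded by the argument with the
Frobenius map in Sections~\ref{sec3}--\ref{sec5}.


\end{document}
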